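\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,d}
\DeclareMathOperator{\Emb}{Emb}
\newcommand{\Mbip}{M_{\mathrm{bip}}}
\newcommand{\Nbip}{N_{\mathrm{bip}}}
\title{Degree Gaps in Sparse Extremal Graph Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Zeng recently proved the sparse threshold conjecture of Day and Sarkar. For every graph $H$ without isolated vertices,
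\[
\sup_{t(K_2,W)\le\beta}t(H,W)=\beta^{|V(H)|-\alpha^*(H)}(C_T(H)+o(1))
\]
as $\beta\to0$, where $\alpha^*(H)$ is the fractional independence number and $C_T(H)$ is the constant given by the best three-step threshold graphon. We give a short proof that uses only K\"onig's theorem, the Cauchy--Schwarz inequality and the pigeonhole principle. It applies directly to an arbitrary graphon and needs no reduction to threshold graphs.

The same lemmas also give Zeng's two results on finite graphs: threshold graphs asymptotically maximize homomorphism counts in sparse graphs of given order and size, and the quasi-complete bipartite graph can miss the order of magnitude of the maximum over bipartite hosts.
\end{abstract}

\section{Introduction}\label{secintro}

How many copies of a fixed graph $H$ can a graph with a given number of edges contain? Alon \cite{Alon} found the order of magnitude of the answer, and Friedgut and Kahn \cite{FK} did so for hypergraphs. Janson, Oleszkiewicz and Ruci\'nski \cite{JOR} found the order when the number of vertices is also prescribed. Leading constants are more delicate. In the problem with no restriction on the vertices, their existence was proved only recently, by Kuang, Sun, Wang and Zeng \cite{KSWZ}.

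At a fixed edge density, the better of the quasi-star and the quasi-clique is asymptotically optimal for stars \cite{AK,RW} and for the path with four edges \cite{Nagy}. Day and Sarkar \cite{DS} and Blekherman and Patel \cite{BP} showed that this fails for some graphs $H$, and Day and Sarkar proposed a family that interpolates between the two constructions.

To describe it, recall that a \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$, and that
\[
t(H,W)=\int_{[0,1]^{V(H)}}\prod_{uv\in E(H)}W(x_u,x_v)\dd x .
\]
For $0<\beta<1$ and $0\le q\le1$, split $[0,1]$ into
\[
Y=[0,\sqrt\beta\,q],\qquad R=[\sqrt{1-\beta(1-q^2)},1],\qquad B=[0,1]\setminus(Y\cup R).
\]
The \emph{three-step threshold graphon} $T_\beta(q)$ equals $1$ on $Y\times Y$ and on all pairs with a coordinate in $R$, and equals $0$ elsewhere. Its edge density is $\beta q^2+\beta(1-q^2)=\beta$. Put
\[
\cM_H(\beta)=\sup_{t(K_2,W)\le\beta}t(H,W),\qquad \cM^T_H(\beta)=\sup_{0\le q\le1}t(H,T_\beta(q)).
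\]

\begin{conjecture}[Day and Sarkar \cite{DS}]\label{conjds}
If $H$ has no isolated vertices, then $\cM_H(\beta)/\cM^T_H(\beta)\to1$ as $\beta\to0$.
\end{conjecture}

A \emph{fractional independent set} of a graph $H$ is a map $\phi:V(H)\to[0,1]$ with $\phi(u)+\phi(v)\le1$ on every edge $uv$. Let $\alpha^*(H)$ be the largest possible value of $\sum_v\phi(v)$, and let $\Phi^*(H)$ consist of the maximizers with values in $\{0,\frac12,1\}$. For $\phi\in\Phi^*(H)$, let $r_\phi$, $y_\phi$ and $b_\phi$ count the vertices of weight $0$, $\frac12$ and $1$. Set
\[
\nu(H)=|V(H)|-\alpha^*(H),\qquad
P_H(q)=\sum_{\phi\in\Phi^*(H)}\Bigl(\frac{1-q^2}{2}\Bigr)^{r_\phi}q^{y_\phi},\qquad
C_T(H)=\max_{0\le q\le1}P_H(q).
\]
Our main purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Zeng {\cite[Theorem 1.2]{Zeng}}]\label{thmds}
Let $H$ be a graph without isolated vertices. As $\beta\to0$, both $\cM_H(\beta)$ and $\cM^T_H(\beta)$ are equal to
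\[
\beta^{\nu(H)}\bigl(C_T(H)+o(1)\bigr).
\]
In particular, Conjecture~\ref{conjds} holds.
\end{theorem}

We next consider finite hosts. Write $\hom(H,G)$ and $\Emb(H,G)$ for the numbers of homomorphisms and of injective homomorphisms from $H$ to $G$. A \emph{threshold graph} is one that can be dismantled by repeatedly deleting an isolated or a dominating vertex. Blekherman and Patel \cite{BP} showed that threshold graphs asymptotically maximize $\hom(H,G)$ among graphs with at most $n$ vertices and at most $m$ edges when $m=\omega(n^{3/2})$, and asked about smaller $m$. Zeng answered their question for $m=o(n^{3/2})$ and remarked that the argument extends to $m=o(n^2)$. We prove the result in this wider range.

\begin{theorem}[Zeng {\cite[Theorems 1.4 and 1.5]{Zeng}}]\label{thmbp}
Let $m=m(n)\to\infty$ with $m=o(n^2)$. Let $\Psi(G)$ be either of the following:
\begin{enumerate}[(i)]
\item $\sum_{F\in\cF}a_F\Emb(F,G)$, for a fixed finite family $\cF$ of graphs without isolated vertices and fixed weights $a_F\ge0$, not all zero;
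\item $\hom(H,G)$, for an arbitrary fixed graph $H$.
\end{enumerate}
Then, among graphs with at most $n$ vertices and at most $m$ edges, some threshold graph attains the maximum of $\Psi$ up to a factor $1+o(1)$.
\end{theorem}

Finally, let $H$ be bipartite. Let $\Nbip(n,m,H)$ and $\Mbip(n,m,H)$ be the largest numbers of unlabelled and labelled copies of $H$ in a bipartite graph with $n$ vertices and $m$ edges. The \emph{quasi-complete bipartite graph} $B_n^m$ is obtained from $K_{t,n-t}$, with $t$ least such that $t(n-t)\ge m$, by deleting the surplus edges at one vertex of the part of size $t$. Gerbner, Nagy, Patk\'os and Vizer \cite{GNPV} conjectured that its number of copies $N(B_n^m,H)$ is asymptotically maximal when $m=\omega(n)$ and $m\le n^2/4$. Zeng disproved this. Let the components of $H$ have colour classes $A_i,B_i$ with $|A_i|\le|B_i|$, and put
\begin{gather*}
\sigma(H)=\sum_i|A_i|,\qquad \Delta(H)=\max_i\max_{X\subseteq A_i}\bigl(|X|-|N_H(X)|\bigr),\\
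\kappa_H(n,m)=\max\Bigl\{\prod_{v\in V(H)}a_v\ \Bigm|\ a_v\in[1,n],\ a_ua_v\le m\text{ for }uv\in E(H)\Bigr\}.
\end{gather*}
We state the result with explicit exponents.

\begin{theorem}[cf.\ Zeng {\cite[Theorem 1.7]{Zeng}}]\label{thmbip}
Let $H$ be a bipartite graph with $h$ vertices, none isolated, and write $\nu=\nu(H)$ and $\sigma=\sigma(H)$.
\begin{enumerate}[(i)]
\item If $n$ is large and $n\le m\le n^2/4$, then $\kappa_H(n,m)=m^\nu n^{h-2\nu}$, and both $\Mbip(n,m,H)$ and $\Nbip(n,m,H)$ are $\Theta_H(\kappa_H(n,m))$.
\item If $m=\omega(n)$ and $m=o(n^2)$, then $\Nbip(n,m,H)/N(B_n^m,H)=\Theta_H\bigl((n^2/m)^{\sigma-\nu}\bigr)$. The exponent $\sigma-\nu$ is at least $\Delta(H)$, and it vanishes when $\Delta(H)=0$.
\end{enumerate}
\end{theorem}

\subsection{The degree-gap mechanism}

A homomorphism from $H$ has only $|V(H)|$ coordinates. So among many disjoint ranges of degrees, there is one that almost all homomorphisms avoid. Call the points with degree above this range the \emph{hub}, and sort the homomorphisms by the set $S$ of vertices that they send to the hub. If $S$ is the zero set of some $\phi\in\Phi^*(H)$, then one fixed packing of edges and odd cycles in $H$ bounds their contribution by the corresponding term of $P_H$. For every other $S$, the gap in the degrees makes the contribution negligible.

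The proof of Theorem~\ref{thmds} in \cite{Zeng} first passes to threshold graphons. That step uses the main theorem of \cite{BP}, approximation of graphons by finite graphs, compactness, and the representation of threshold limits in \cite{DHJ}. The sets $S$ are then divided into three classes, which are estimated separately with Finner's inequality and Hall's theorem. Theorem~\ref{thmbp} is obtained there from a second, parallel argument based on Shearer's inequality. Here the reduction to threshold graphons is not needed, and neither are Finner's and Shearer's inequalities. One inequality, \eqref{eqkey}, disposes of all negligible sets $S$, and it serves for both theorems.

Several ingredients come from earlier work. The sorting by $S$, the weighting attached to $S$, and the choice of a cut by pigeonhole are used in \cite[Section 3.1 and Lemmas 4.8 and 5.6]{Zeng}. The nesting of the hub neighbourhoods in Section~\ref{secbp} follows \cite[Lemma 5.8]{Zeng}. Adaptive degree thresholds were used earlier by Bhattacharya, Ganguly, Lubetzky and Zhao \cite{BGLZ}. Counting through disjoint edges and cycles goes back to Alon \cite{Alon}. Lemma~\ref{lempacking} is classical (see \cite{NT} for half-integrality), and our proof of it follows Harel, Mousset and Samotij \cite[Lemma 5.2]{HMS}. The lower bound constructions are those of \cite{DS} and \cite{JOR}. We prove everything we use, apart from the theorems of K\"onig and Hall.

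\medskip

Section~\ref{secprelim} contains two standard lemmas, and Section~\ref{secgap} finds the degree gap. The proof of Theorem~\ref{thmds} is completed in Section~\ref{secds}. Theorems~\ref{thmbp} and~\ref{thmbip} are derived in Sections~\ref{secbp} and~\ref{secbip}, and Section~\ref{secremarks} gives an example and a question.

\section{Preliminaries}\label{secprelim}

The graphs in this section and the next may have isolated vertices. We write $d_W(x)=\int_0^1W(x,y)\dd y$ for the degree of $x$, and $\lambda$ for Lebesgue measure. By the definition of $\nu$, every $\phi\in\Phi^*(F)$ satisfies
\begin{equation}\label{eqweights}
r_\phi+y_\phi/2=\nu(F),\qquad b_\phi-r_\phi=|V(F)|-2\nu(F).
\end{equation}

\subsection{Packings of edges and odd cycles}

A \emph{packing} in $F$ is a subgraph whose components are single edges and odd cycles. It is \emph{maximum} if it has as many vertices as possible. We use K\"onig's theorem: every bipartite graph has a matching and a vertex cover of the same size \cite[Section 2.1]{Diestel}.

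\begin{lemma}\label{lempacking}
Let $M$ be a maximum packing in a graph $F$. Then $M$ has $2\nu(F)$ vertices, and $\Phi^*(F)\ne\emptyset$. For every $\phi\in\Phi^*(F)$, the vertices outside $M$ have weight $1$, and each component of $M$ either is an edge with weights $0$ and $1$, or has all its weights equal to $\frac12$.
\end{lemma}

\begin{proof}
Let $\phi$ be a fractional independent set. Summing the edge constraints in each component of $M$ gives
\begin{equation}\label{eqdual}
\sum_v\phi(v)\le|V(F)|-|V(M)|/2 .
\end{equation}
Equality forces $\phi=1$ outside $M$ and $\phi(u)+\phi(v)=1$ on every edge of $M$, and hence $\phi=\frac12$ on every odd cycle of $M$. So it suffices to find a $\phi$ with values in $\{0,\frac12,1\}$ that attains equality.

Form the bipartite graph with vertices $v',v''$ for $v\in V(F)$ and edges $u'v'',v'u''$ for $uv\in E(F)$. Take a matching and a vertex cover $K$ of the same size $s$. Then $\phi(v)=1-\frac12|K\cap\{v',v''\}|$ is a fractional independent set of total weight $|V(F)|-s/2$. Read each matching edge $u'v''$ as an arc from $u$ to $v$. These $s$ arcs form vertex-disjoint paths and cycles, where cycles of length two are allowed. Keep the odd cycles, and take alternate edges of the paths and even cycles. A path or cycle with $k$ arcs supplies at least $k$ vertices to the resulting packing. Thus $|V(M)|\ge s$, and $\phi$ attains equality in \eqref{eqdual}.
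\end{proof}

\subsection{A counting inequality}

\begin{lemma}\label{lemcount}
Let $U$ be a graphon with edge density at most $p$.
\begin{enumerate}[(a)]
\item If $C$ is an edge or a cycle and has $k$ vertices, then $t(C,U)\le p^{k/2}$.
\item If $d_U\le D$ everywhere and $F$ has $y$ non-isolated vertices, then $t(F,U)\le p^{\nu(F)}D^{y-2\nu(F)}$. In particular, $t(F,U)\le p^{\nu(F)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is trivial for an edge. By Cauchy--Schwarz, the composition of two kernels satisfies $\|U_1\circ U_2\|_2\le\|U_1\|_2\|U_2\|_2$. Hence, for a cycle, $t(C,U)=\langle U^{\circ(k-1)},U\rangle\le\|U\|_2^k\le p^{k/2}$.

For (b), take a maximum packing $M$. No edge has both ends outside $M$, so each of the $y-2\nu(F)$ non-isolated vertices outside $M$ has a neighbour in $M$. Keep one such edge for each of them, keep the edges of $M$, and bound all other factors by $1$. Integrating out each of these vertices gives a factor at most $D$. By (a), the components of $M$ then give at most $p^{\nu(F)}$.
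\end{proof}

\section{The degree gap}\label{secgap}

Given a graphon $W$ and a measurable set $A\subseteq[0,1]$, let $t_S(F)$ be the part of the integral $t(F,W)$ over the points $x$ with $\{v:x_v\in A\}=S$. Thus $t(F,W)=\sum_{S\subseteq V(F)}t_S(F)$. Call $S$ \emph{leading} if $S=\phi^{-1}(0)$ for some $\phi\in\Phi^*(F)$.

The next lemma is the main step. Only one graph $F$ is needed for Theorem~\ref{thmds}; we allow a family for the sake of Theorem~\ref{thmbp}.

\begin{lemma}\label{lemgap}
Let $\cF$ be a finite family of graphs with at most $h$ vertices each, where $h\ge1$. Let $J\ge2$ be an integer, and let $0<\beta\le J^{-2(h+1)^J}$. For every graphon $W$ of edge density at most $\beta$, there is $\tau\ge\beta^{1/4}$ such that, with $A=\{x:d_W(x)>\tau\}$,
\[
\sum_{S\text{ not leading}}t_S(F)\le\frac{h|\cF|+2^h}{J}\,\beta^{\nu(F)}\qquad\text{for every }F\in\cF.
\]
\end{lemma}

\begin{proof}
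Put $\tau_j=J^{-(h+1)^j}$, and consider the $J$ disjoint bands
\[
E_j=\{x:\tau_{j+1}<d_W(x)\le\tau_j\},\qquad 0\le j<J.
\]
Let $w_j(F)$ be the part of $t(F,W)$ coming from points with a coordinate in $E_j$. A point has coordinates in at most $h$ bands, so $\sum_jw_j(F)\le h\,t(F,W)\le h\beta^{\nu(F)}$. We may therefore fix $j$ with
\begin{equation}\label{eqband}
\sum_{F\in\cF}\beta^{-\nu(F)}w_j(F)\le h|\cF|/J.
\end{equation}
Set $\tau=\tau_j$ and $D=\tau_{j+1}=\tau^{h+1}$. Then $D\ge\sqrt\beta$ and $\beta^{1/4}\le\tau\le1/J$. Also $\lambda(A)\le\beta/\tau$, since $\int d_W\le\beta$. Let $U$ equal $W$ on pairs of points that both have degree at most $D$, and $0$ elsewhere.

Fix $F\in\cF$ and a set $S$ that is not leading. Write $\nu=\nu(F)$ and $\nu'=\nu(F-S)$, and let $y$ be the number of non-isolated vertices of $F-S$. We need two inequalities:
\begin{equation}\label{eqtwo}
|S|+\nu'\ge\nu,\qquad 2|S|+y\ge2\nu+1.
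\end{equation}
The first says that $\alpha^*(F-S)\le\alpha^*(F)$, which follows by extending a fractional independent set by zero. For the second, give weight $0$ to $S$, weight $1$ to the isolated vertices of $F-S$, and weight $\frac12$ to the other $y$ vertices. This is a fractional independent set of $F$, and it is not optimal because $S$ is not leading. Hence $2|S|+y>2\nu$, and both sides are integers.

If a point counted by $t_S(F)$ avoids $E_j$, then its coordinates outside $S$ have degree at most $D$. By Lemma~\ref{lemcount}(b), these points contribute at most
\begin{equation}\label{eqkey}
\lambda(A)^{|S|}\,t(F-S,U)
\le\tau^{-h}\beta^{|S|+\nu'}D^{y-2\nu'}
\le\tau^{-h}\beta^{\nu}D^{2|S|+y-2\nu}
\le\tau\beta^\nu .
\end{equation}
The middle step uses $\beta\le D^2$ and the first inequality in \eqref{eqtwo}. The last step uses the second inequality and $D=\tau^{h+1}$. Now sum \eqref{eqkey} over at most $2^h$ sets $S$, use $\tau\le1/J$, and add the bound on $w_j(F)$ from \eqref{eqband}.
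\end{proof}

\section{Proof of Theorem~\ref{thmds}}\label{secds}

Write $h=|V(H)|$ and $\nu=\nu(H)$, and fix a maximum packing $M$ in $H$.

\begin{proof}[Proof of Theorem~\ref{thmds}]
We begin with the upper bound. Let $J\ge2$ be an integer, let $0<\beta\le J^{-2(h+1)^J}$, and let $W$ have edge density at most $\beta$. Take the hub $A$ given by Lemma~\ref{lemgap} for $\cF=\{H\}$, and let $\bar A$ be its complement. Define $q\in[0,1]$ by
\[
\int_{\bar A\times\bar A}W=\beta q^2,\qquad\text{so that}\qquad\int_{A\times\bar A}W\le\frac{\beta(1-q^2)}2 .
\]
Let $\phi\in\Phi^*(H)$ and $S=\phi^{-1}(0)$. In the integral $t_S(H)$, keep only the edges of $M$. By Lemma~\ref{lempacking}, exactly $r_\phi$ components of $M$ are edges with one end in $S$ and the other outside $S$. Each contributes at most $\beta(1-q^2)/2$. The other components avoid $S$ and have $y_\phi$ vertices in total. By Lemma~\ref{lemcount}(a), applied to $W\mathbf 1_{\bar A\times\bar A}$, they contribute at most $(\beta q^2)^{y_\phi/2}$. Hence, by \eqref{eqweights},
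\[
t_S(H)\le\beta^\nu\Bigl(\frac{1-q^2}2\Bigr)^{r_\phi}q^{y_\phi}.
\]
So the leading sets contribute at most $\beta^\nu P_H(q)$ in total. Lemma~\ref{lemgap} bounds the rest, and we obtain
\begin{equation}\label{equpper}
\cM_H(\beta)\le\beta^\nu\Bigl(C_T(H)+\frac{h+2^h}J\Bigr).
\end{equation}
As $\beta\to0$, we may let $J\to\infty$.

For the lower bound, take $\beta<1/4$ and any $q\in[0,1]$. The three intervals of $T_\beta(q)$ satisfy
\[
\beta(1-q^2)/2\le\lambda(R)\le\beta,\qquad\lambda(Y)=\sqrt\beta\,q,\qquad\lambda(B)\ge1-2\sqrt\beta .
\]
Each $\phi\in\Phi^*(H)$ defines a box in $[0,1]^{V(H)}$, in which the vertices of weight $0$, $\frac12$ and $1$ range over $R$, $Y$ and $B$ respectively. These boxes are disjoint. The integrand of $t(H,T_\beta(q))$ is $1$ on each of them, because every edge of $H$ has an end of weight $0$ or two ends of weight $\frac12$. By \eqref{eqweights},
\[
t(H,T_\beta(q))\ge\beta^\nu(1-2\sqrt\beta)^hP_H(q).
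\]
Thus $\cM_H(\beta)\ge\cM_H^T(\beta)\ge\beta^\nu(C_T(H)-o(1))$, which with \eqref{equpper} proves both asymptotic formulas. Finally, $C_T(H)>0$ because $\Phi^*(H)\ne\emptyset$, so $\cM_H(\beta)/\cM_H^T(\beta)\to1$.
\end{proof}

\section{Proof of Theorem~\ref{thmbp}}\label{secbp}

A graph $G$ with $N$ vertices defines a $\{0,1\}$-valued step graphon $W_G$ with $N$ equal steps, and $\hom(F,G)=N^{|V(F)|}t(F,W_G)$. This lets us apply the preceding lemmas to finite graphs. To turn additive errors into relative ones, we use the blow-up construction of \cite{JOR}; see also \cite[Proposition 3.9]{CHMS}.

\begin{lemma}\label{lemblowup}
Let $F$ have $h\ge2$ vertices, and put $\nu=\nu(F)$ and $c=1/(2h^2)$. Let $n\ge4h$, $2h^2\le m\le n^2$ and $\Lambda=\min\{n,m\}$. Then some blow-up $G$ of $F$ has at most $n/2$ vertices and at most $m$ edges, and satisfies $\Emb(F,G)\ge c^hm^\nu\Lambda^{h-2\nu}$.
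\end{lemma}

\begin{proof}
Take $\phi\in\Phi^*(F)$, and let $a_v$ be $m/\Lambda$, $\sqrt m$ or $\Lambda$ according as $\phi(v)$ is $0$, $\frac12$ or $1$. Since $1\le m/\Lambda\le\sqrt m\le\Lambda$, we have
\begin{equation}\label{eqsizes}
1\le a_v\le\Lambda,\qquad a_ua_v\le m\ \text{ for }uv\in E(F),\qquad\prod_va_v=m^\nu\Lambda^{h-2\nu}.
\end{equation}
Replace each vertex $v$ by $\lceil ca_v\rceil$ copies. The result has at most $h(cn+1)\le n/2$ vertices and at most $\binom h2(3cm+1)\le m$ edges. Any choice of one copy of each vertex is an embedding of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmbp}]
We first prove (i). Let $h=\max_{F\in\cF}|V(F)|$, and put
\[
N=\min\{n,2m\},\qquad\beta=2m/N^2,\qquad K_F=\beta^{\nu(F)}N^{|V(F)|}=(2m)^{\nu(F)}N^{|V(F)|-2\nu(F)}.
\]
The hypotheses give $\beta\to0$. Let $G$ maximize $\Psi$. Lemma~\ref{lemblowup} shows that $K_F=O(\Psi(G))$ whenever $a_F>0$. So it suffices to find a threshold graph $T$ with $N$ vertices and at most $m$ edges such that
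\begin{equation}\label{eqgoal}
\Emb(F,T)\ge\Emb(F,G)-o(K_F)\qquad\text{for every }F\in\cF.
\end{equation}

After deleting or adding isolated vertices, we may assume that $G$ has vertex set $\{1,\dots,N\}$ and degrees $d_1\ge\dots\ge d_N$. Apply Lemma~\ref{lemgap} to $W_G$, with $J\to\infty$ slowly enough. We obtain a hub $A=\{1,\dots,\ell\}$, possibly empty, whose vertices have degree greater than $\beta^{1/4}N$. For each $F\in\cF$, only $o(K_F)$ embeddings have a preimage of $A$ that is not leading. Let $e_0=e(G-A)$ and $k=\lfloor\sqrt{2e_0}\rfloor$. We have $\ell\le\beta^{3/4}N$ and $k\le\sqrt{2m}=\beta^{1/2}N$, and $m\to\infty$. Hence
\begin{equation}\label{eqsmall}
\ell+k+h=o(\beta^{1/4}N).
\end{equation}

Put $f(i)=d_i$ for $i\le\ell$ and $f(i)=\ell+k$ for $i>\ell$. Define $T$ on $\{1,\dots,N\}$ by joining $i<j$ whenever $j\le f(i)$. For large $n$, the function $f$ is nonincreasing by \eqref{eqsmall}. So in every induced subgraph of $T$, either the first vertex is dominating or the last is isolated, and $T$ is a threshold graph. Moreover,
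\[
e(T)=\sum_{i\le\ell}(d_i-i)+\binom k2\le\sum_{i\le\ell}d_i-e(G[A])+e_0=e(G).
\]
In $T$, the set $\{1,\dots,\ell+k\}$ is a clique, and each $i\in A$ is adjacent to all other vertices $j\le d_i$.

Fix $F\in\cF$, a maximum packing $M$ in $F$, and a leading set $S=\phi^{-1}(0)$. Write $y=y_\phi$ and $Z=\phi^{-1}(1)$. Each $z\in Z$ has a neighbour, and all its neighbours lie in $S$. For an injection $\psi:S\to A$, put $d_\psi(z)=\min_{s\in N_F(z)}d_{\psi(s)}$, and let
\[
\Sigma=\sum_\psi\prod_{z\in Z}d_\psi(z).
\]
By Lemma~\ref{lempacking}, the packing $M$ matches $S$ into $Z$. Bounding $d_\psi(z)$ by $d_{\psi(s)}$ if $sz\in E(M)$, and by $N$ if $z$ is outside $M$, gives $\Sigma\le(2m)^{r_\phi}N^{b_\phi-r_\phi}$. Thus $(2m)^{y/2}\Sigma\le K_F$ by \eqref{eqweights}.

We compare the embeddings into $G$ and into $T$ for which the preimage of $A$ is $S$. In $G$ there are at most $(2e_0)^{y/2}\Sigma$ of them. Indeed, once $\psi$ is chosen, each $z\in Z$ has at most $d_\psi(z)$ possible images. The vertices of weight $\frac12$ form components of $M$, so by Lemma~\ref{lemcount}(a) they can be placed in $G-A$ in at most $(2e_0)^{y/2}$ ways.

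In $T$, map $S$ by any $\psi$, map the vertices of weight $\frac12$ injectively into $\{\ell+1,\dots,\ell+k\}$, and map each $z\in Z$ to an unused vertex of $\{\ell+k+1,\dots,d_\psi(z)\}$. Every such map is an embedding. The second step has $k(k-1)\cdots(k-y+1)=(2e_0)^{y/2}-o(m^{y/2})$ choices. By \eqref{eqsmall}, each $z$ has $(1-o(1))d_\psi(z)$ choices, uniformly in $\psi$. So we obtain at least
\[
(1-o(1))\bigl((2e_0)^{y/2}-o(m^{y/2})\bigr)\Sigma\ge(2e_0)^{y/2}\Sigma-o(K_F)
\]
embeddings. Summing over the leading sets $S$ proves \eqref{eqgoal}, and hence (i).

For (ii), both maxima are attained on hosts with exactly $n$ vertices, since we may add isolated vertices. Each isolated vertex of $H$ therefore multiplies both maxima by $n$, and we may assume that there are none. Grouping homomorphisms by their fibres gives $\hom(H,G)=\sum_{\cP}\Emb(H/\cP,G)$. Here $\cP$ runs over the partitions of $V(H)$ into independent sets, and $H/\cP$ is the simple graph obtained by contracting the parts. These quotients have no isolated vertices, so (i) applies.
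\end{proof}

\section{Proof of Theorem~\ref{thmbip}}\label{secbip}

Since $H$ is bipartite, its packings are matchings. By Lemma~\ref{lempacking}, $\nu$ is its matching number.

\begin{proof}[Proof of Theorem~\ref{thmbip}]
Multiplying the constraints $a_ua_v\le m$ along a maximum matching, and $a_v\le n$ off it, gives $\kappa_H(n,m)\le m^\nu n^{h-2\nu}$. The numbers in \eqref{eqsizes}, with $\Lambda=n$, attain equality. The same matching shows that $\Mbip(n,m,H)\le(2m)^\nu n^{h-2\nu}$. For the lower bound, the blow-up in Lemma~\ref{lemblowup} is bipartite and has at most $n/2$ vertices. It therefore lies in $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$, where we can add edges until there are exactly $m$. Labelled and unlabelled counts differ by a constant factor, so (i) follows.

In the range of (ii), the parameter $t$ of $B_n^m$ satisfies $m/n\le t\le\lceil2m/n\rceil$ for large $n$. Hence $t\to\infty$ and $t=o(n)$. We have $K_{t-1,n-t}\subseteq B_n^m\subseteq K_{t,n-t}$, and each component of $H$ must place one colour class on each side. Since $|A_i|\le|B_i|$, this gives
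\[
N(B_n^m,H)=\Theta_H(t^\sigma n^{h-\sigma})=\Theta_H(m^\sigma n^{h-2\sigma}).
\]
Comparing with (i) gives the stated ratio. Every edge of $H$ meets $\bigcup_iA_i$, and every matching misses at least $|X|-|N_H(X)|$ vertices of any $X\subseteq A_i$. Thus $\nu\le\sigma-\Delta(H)$. If $\Delta(H)=0$, then Hall's theorem \cite[Section 2.1]{Diestel} gives a matching that covers every $A_i$, so $\nu=\sigma$.
\end{proof}

\section{An example and concluding remarks}\label{secremarks}

\subsection{Why the cut depends on the graphon}

The pigeonhole step in Lemma~\ref{lemgap} cannot be replaced by a cut fixed in advance. Let $H$ be the path with three edges, so that $\nu(H)=2$ and $P_H(q)=\frac34(1-q^2)^2+q^2$. Fix $0<\tau<\frac12$ and let $s\to0$. Take disjoint sets $X_1,X_2,Y_1$ of measures $2s/3$, $s/3$ and $\tau$, and a set $Y_2\subseteq Y_1$ of measure $\tau-s$. Form a $\{0,1\}$-valued graphon $W$ by making $X_1\cup X_2$ a clique and joining $X_i$ to $Y_i$ for $i=1,2$.

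Its edge density is $\beta=(2+o(1))s\tau$, and $t(H,W)\ge3s^2(\tau-s)^2=(\frac34+o(1))\beta^2$. The cut at $\tau$ gives $A=X_1$ and $q^2\to\frac13$. By the estimate in Section~\ref{secds}, the leading sets then contribute at most $(\frac23+o(1))\beta^2$. So the other sets are not negligible.

\subsection{Concluding remarks}

In \eqref{equpper} we may take $J$ of order $\log\log(1/\beta)$. The $o(1)$ in Theorem~\ref{thmds} is therefore $O_H(1/\log\log(1/\beta))$. The error in the lower bound is only $O_H(\sqrt\beta)$, which suggests the following question.

\begin{problem}
Is $\cM_H(\beta)=\beta^{\nu(H)}\bigl(C_T(H)+O_H(\sqrt\beta)\bigr)$ for every graph $H$ without isolated vertices?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AK} R. Ahlswede and G. O. H. Katona, Graphs with maximal number of adjacent pairs of edges, \emph{Acta Math. Acad. Sci. Hungar.} 32 (1978), 97--120.

\bibitem{Alon} N. Alon, On the number of subgraphs of prescribed type of graphs with a given number of edges, \emph{Israel J. Math.} 38 (1981), 116--130.

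\bibitem{BGLZ} B. B. Bhattacharya, S. Ganguly, E. Lubetzky and Y. Zhao, Upper tails and independence polynomials in random graphs, \emph{Adv. Math.} 319 (2017), 313--347.

\bibitem{BP} G. Blekherman and S. Patel, Threshold graphs maximize homomorphism densities, \emph{Combin. Probab. Comput.} 33 (2024); arXiv:2002.12117.

\bibitem{CHMS} A. Cohen Antonir, M. Harel, F. Mousset and W. Samotij, Upper tails for irregular graphs beyond the mean-field regime, arXiv:2606.14564 (2026).

\bibitem{DS} A. N. Day and A. Sarkar, On a conjecture of Nagy on extremal densities, \emph{SIAM J. Discrete Math.} 35 (2021); arXiv:1910.13465.

\bibitem{DHJ} P. Diaconis, S. Holmes and S. Janson, Threshold graph limits and random threshold graphs, \emph{Internet Math.} 5 (2008), 267--320.

\bibitem{Diestel} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{FK} E. Friedgut and J. Kahn, On the number of copies of one hypergraph in another, \emph{Israel J. Math.} 105 (1998), 251--256.

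\bibitem{GNPV} D. Gerbner, D. T. Nagy, B. Patk\'os and M. Vizer, On the maximum number of copies of $H$ in graphs with given size and order, \emph{J. Graph Theory} 96 (2021); arXiv:1810.00817.

\bibitem{HMS} M. Harel, F. Mousset and W. Samotij, Upper tails via high moments and entropic stability, \emph{Duke Math. J.} 171 (2022); arXiv:1904.08212.

\bibitem{JOR} S. Janson, K. Oleszkiewicz and A. Ruci\'nski, Upper tails for subgraph counts in random graphs, \emph{Israel J. Math.} 142 (2004), 61--92.

\bibitem{KSWZ} P. Kuang, S. Sun, Y. Wang and J. Zeng, Subhypergraph counts and proofs of two conjectures of Alon, arXiv:2606.18321 (2026).

\bibitem{Nagy} D. T. Nagy, On the number of 4-edge paths in graphs with given edge density, \emph{Combin. Probab. Comput.} 26 (2017), 431--447.

\bibitem{NT} G. L. Nemhauser and L. E. Trotter, Properties of vertex packing and independence system polyhedra, \emph{Math. Programming} 6 (1974), 48--61.

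\bibitem{RW} C. Reiher and S. Wagner, Maximum star densities, \emph{Studia Sci. Math. Hungar.} 55 (2018), 238--259.

\bibitem{Zeng} J. Zeng, Finite-kernel extremizers in sparse extremal graph counting, arXiv:2606.23737 (2026).

\end{thebibliography}
\end{document}
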